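\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\FE}{\operatorname{FE}}
\newcommand{\Act}{\operatorname{Act}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\iso}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vnotimes}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Turbulence and convexity]{Turbulence, convexity, and small perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Kerr, Li, and Pichot: the criterion for
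turbulence in the space of representations of a separable $C^*$-algebra, and the
turbulence of conjugacy for free actions of a countably infinite amenable group on
the hyperfinite II$_1$ factor. Both rest on one observation about convexity. We use
neither Voiculescu's theorem nor Ocneanu's theorem, and no entropy, joinings, or
Rokhlin lemma.
\end{abstract}

\maketitle

\section{Introduction}

Many classification problems in analysis ask for a description of the orbits of a
Polish group $\Gamma$ acting continuously on a Polish space $X$. Hjorth found a
dynamical condition which prevents countable structures from serving as complete
invariants for such a problem \cite{Hjorth}. Let $U$ be an open neighbourhood of a
point $x\in X$ and $V$ an open neighbourhood of the identity in $\Gamma$. The
{\it local orbit} $\cO(x,U,V)$ consists of the points that can be reached from $x$
by applying finitely many elements of $V$ in succession without leaving $U$. One
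calls $x$ {\it turbulent} when all of its local orbits are somewhere dense, and one
calls the action {\it turbulent} when all points are turbulent and all orbits are
dense and meager.

Early examples came from irreducible group representations \cite{HjorthRep}, unitary
operators \cite{KS}, and measure-preserving actions of amenable groups \cite{FW}.
Kerr, Li, and Pichot \cite{KLP} then settled the question for the representations
of an arbitrary separable $C^*$-algebra $A$. Their main theorem
\cite[Thm.\ 2.5]{KLP} says that there is a dense $G_\delta$ unitary orbit if the
isolated points of the spectrum $\hat A$ are dense, and that otherwise the action on
the faithful essential representations is turbulent. It also identifies the algebras
for which the action on all nondegenerate representations is turbulent. Their
principal result on the hyperfinite II$_1$ factor $R$ \cite[Thm.\ 5.14]{KLP} says
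that $\Aut(R)$ acts turbulently on the free actions of any countably infinite
amenable group. Among later works, Doucha, Malicki, and Valette obtained the
comeager orbit without Voiculescu's theorem for Kazhdan groups with residually
finite-dimensional $C^*$-algebra \cite{DMV}, Farah gave a different treatment of
irreducible representations \cite{Farah}, and Kerr, Lupini, and Phillips proved
analogues for automorphisms of $C^*$-algebras \cite{KLuP}. We know of no other proof
of either theorem in full generality.

Here we reprove both theorems in full, as Theorems~\ref{T-rep} and~\ref{T-free},
without using any result of \cite{KLP}. The common idea is to view $X$ inside a
locally convex space by means of matrix coefficients. If a small group element can
move a point a fraction $t$ of the way towards any target, with an error that is
small compared with $t$, then iteration gives density of the orbit and turbulence at
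the same time. Only one small step has to be constructed.

For representations the step comes from Glimm's lemma, as does the rotation in
\cite{KLP}. The main saving is in the meagerness of orbits. That part of \cite{KLP}
uses Voiculescu's theorem, weak containment, and a counting argument based on the
structure of countable open subsets of $\hat A$. We only need to observe that deleting a
nonisolated point from $\hat A$ leaves a dense set.

For actions on $R$ the difference is greater. The proof in \cite{KLP} constructs
one turbulent point on an infinite tensor product, passes to all free actions
through Ocneanu's classification \cite{Ocneanu}, and obtains meagerness from
Connes--Narnhofer--Thirring entropy and noncommutative joinings. Since we take only a
small step, we need only one tower of small trace whose levels are roughly
orthogonal, and this comes directly from outerness. Meagerness follows by playing
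the asymptotic commutation in a Bernoulli shift against the anticommutation in a
Clifford algebra.

Several ingredients have precedents. The rotation goes back to Hjorth
\cite{HjorthRep}, and changing an action along a tower is the method of
\cite{Connes,Ocneanu,FW}. Accumulating small changes with errors proportional to
their size is in the spirit of Popa's incremental patching \cite{Popa}. Convexity
appears in related roles in \cite{AW} and \cite{ST}. Our two category arguments use
convergence along subsequences, in the manner of del Junco and Lema\'nczyk \cite{dJL}.
Further sources are indicated where they are used.

Section~2 contains the convexity criterion. It is applied to representations in
Section~3 and to actions on $R$ in Section~4, and these two sections are independent
of each other. Numbered references to \cite{KLP} follow the version of August 2008.

\section{Convexity and local orbits}

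Let a Polish group $\Gamma$ act continuously on a Polish space $X$, and suppose that
$X$ is a topological subspace of a locally convex space $E$. We do not assume that $X$ is
convex or that $\Gamma$ acts on $E$.

\begin{lemma}\label{L-criterion}
Let $Z\subseteq X$ be invariant. Suppose that for every $y\in X$, continuous
seminorm $N$ on $E$, and identity neighbourhood $V\subseteq\Gamma$ there is a
$t\in(0,1]$ such that each $x\in Z$ admits a $\gamma\in V$ with
\[ N\big(\gamma x-(1-t)x-ty\big)\le t . \]
Then every point of $Z$ is turbulent and has dense orbit in $X$.
\end{lemma}

\begin{proof}
Let $x\in Z$, let $C\subseteq E$ be a convex open set containing $x$, and let $V$ be
an identity neighbourhood. We show that $\cO(x,C\cap X,V)$ is dense in $C\cap X$.
This gives turbulence, and with $C=E$ it gives density of the orbit.

Let $y\in C\cap X$. The segment $[x,y]$ is a compact subset of $C$, so for every
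large enough continuous seminorm $N$ the points within $N$-distance $1$ of $[x,y]$
lie in $C$. Take $t$ as in the hypothesis. Starting from $x_0=x$, choose
$x_{k+1}\in Vx_k$ with $N(x_{k+1}-(1-t)x_k-ty)\le t$. The points
$z_k=y+(1-t)^k(x-y)$ of $[x,y]$ satisfy $z_{k+1}=(1-t)z_k+ty$, whence
\[ N(x_{k+1}-z_{k+1})\le(1-t)N(x_k-z_k)+t . \]
By induction $N(x_k-z_k)\le1$ for all $k$. So every $x_k$ lies in $C$, and hence in
the local orbit, and $N(x_k-y)\le2$ for large $k$. As $N$ can be arbitrarily large,
$y$ is in the closure of the local orbit.
\end{proof}

If $Z$ is a $G_\delta$ then its points are also turbulent for the restricted action,
because their local orbits stay in $Z$.

\section{Spaces of representations}

Fix a nonzero separable $C^*$-algebra $A$ and a separable infinite-dimensional
Hilbert space $\cH$. Let $\Rep(A,\cH)$ be the Polish space of nondegenerate
representations of $A$ on $\cH$, with the unitary group $\cU(\cH)$ acting by
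conjugation. Its topology is inherited from the locally convex space of linear maps
$A\to\cB(\cH)$ with pointwise weak operator convergence. Pointwise strong
convergence gives the same topology, since
$\|\pi(a)\xi\|^2=\langle\pi(a^*a)\xi,\xi\rangle$. A representation is
{\it essential} if its image contains no nonzero compact operator, and $\FE(A,\cH)$
denotes the set of faithful essential elements of $\Rep(A,\cH)$.

We use the following basic facts about the spectrum \cite[\S\S3.1--3.3]{Dix}. The
space $\hat A$ is second countable, its open subsets are the spectra of the closed
ideals, and a subset is dense exactly when the kernels of its members intersect in
$\{0\}$. In particular the set $\hat A_\iso$ of isolated points is countable, and
each countable dense set $S\subseteq\hat A$ gives a faithful essential representation
\[ \sigma_S=\bigoplus_{\rho\in S}\rho^{\oplus\Nb}, \]
which we realize on $\cH$.

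The first lemma is Glimm's (see \cite[11.2.1]{Dix}). We include its short proof.

\begin{lemma}\label{L-glimm}
Let $B$ be a separable $C^*$-algebra of operators on $\cH$ which contains $1$ and no
nonzero compact operator. For every state $\varphi$ on $B$ there are unit vectors
$\eta_k$ tending weakly to zero with $\langle b\eta_k,\eta_k\rangle\to\varphi(b)$ for
all $b\in B$.
\end{lemma}

\begin{proof}
The set $C$ of states with this property is weak$^*$ closed by a diagonal argument.
It is also convex. Indeed, given sequences $(\eta_k)$ and $(\zeta_k)$ for two of its
members, thin out the second so that $\langle b\eta_k,\zeta_k\rangle\to0$ for all
$b\in B$, and normalize $\sqrt{1-t}\,\eta_k+\sqrt t\,\zeta_k$. If $b\in B$ is
self-adjoint then the maximum $\lambda$ of its spectrum is in its essential
spectrum, because $B$ embeds in the Calkin algebra. An orthonormal sequence with
$\|(b-\lambda)\eta_k\|\to0$ then has a subsequence defining a state in $C$ which
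takes the value $\lambda$ at $b$. By the Hahn--Banach theorem $C$ contains all states.
\end{proof}

\begin{lemma}\label{L-rep step}
The set $\FE(A,\cH)$ is a dense $G_\delta$, and each of its points is turbulent and
has dense orbit in $\Rep(A,\cH)$.
\end{lemma}

\begin{proof}
Let $P_n$ be finite-rank projections increasing to $1$. A representation $\pi$ is
faithful and essential exactly when it induces an injective, hence isometric, map
into the Calkin algebra. This happens exactly when $\|\pi(a)(1-P_n)\|>\|a\|/2$ for
all $n$ and all $a$ in a fixed countable dense subset of $A\setminus\{0\}$. Thus
$\FE(A,\cH)$ is a $G_\delta$. It is nonempty and invariant, so it remains to verify
the hypothesis of Lemma~\ref{L-criterion}.

Let $\pi\in\FE(A,\cH)$, $\sigma\in\Rep(A,\cH)$, and $t\in(0,1)$, and let
$\cH_0\subseteq\cH$ have a finite orthonormal basis $e_1,\dots,e_d$. If $A$ is not
unital we adjoin a unit. This keeps $\pi$ faithful and essential, since the image of
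$A$ in the Calkin algebra has no unit. As in the matrix form of Glimm's lemma
\cite{BS}, apply Lemma~\ref{L-glimm} to $M_d(A)$, represented on $\cH^d$ through
$\pi$, and to the state
$[a_{ij}]\mapsto d^{-1}\sum_{i,j}\langle\sigma(a_{ij})e_j,e_i\rangle$. The $d$
components of the vectors $\sqrt d\,\eta_k$ define linear maps $W_k:\cH_0\to\cH$
which tend weakly to zero and satisfy
$\langle\pi(a)W_k\xi,W_k\zeta\rangle\to\langle\sigma(a)\xi,\zeta\rangle$ for $a\in A$
and $\xi,\zeta\in\cH_0$. Put $T_k\xi=\sqrt{1-t}\,\xi+\sqrt t\,W_k\xi$. The cross
terms vanish in the limit, and so
\begin{equation}\label{E-mix}
\langle\pi(a)T_k\xi,T_k\zeta\rangle\to
(1-t)\langle\pi(a)\xi,\zeta\rangle+t\langle\sigma(a)\xi,\zeta\rangle .
\end{equation}
With $a=1$ this gives $T_k^*T_k\to1$. For large $k$ extend the isometry
$T_k(T_k^*T_k)^{-1/2}$ to a unitary $U_k$ on $\cH$. Then \eqref{E-mix} holds with
$U_k$ in place of $T_k$, and for $\xi\in\cH_0$ we have
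\[ \|U_k^*\xi-\xi\|^2=\|U_k\xi-\xi\|^2\to
\big(2-2\sqrt{1-t}\,\big)\|\xi\|^2\le2t\|\xi\|^2 . \]
Given $N$ and $V$ as in Lemma~\ref{L-criterion}, we can therefore choose $\cH_0$
large and $t$ small, independently of $\pi$, and take $\gamma=U_k^*$ for large $k$.
\end{proof}

\begin{lemma}\label{L-rep meager}
If $\hat A_\iso$ is not dense in $\hat A$ then the orbit of every $\pi\in\FE(A,\cH)$
is meager.
\end{lemma}

\begin{proof}
We first find a nonzero subrepresentation $\pi_0$ of $\pi$ and a countable dense set
$S\subseteq\hat A$ such that $\pi_0$ contains no member of $S$. If $\pi$ contains a
nonisolated $\rho\in\hat A$, take $\pi_0=\rho$ and choose $S$ inside the dense set
$\hat A\setminus\{\rho\}$. Otherwise the irreducible subspaces of $\pi$ cannot span
$\cH$ densely, since $\pi$ is faithful and $\bigcap_{\rho\in\hat A_\iso}\ker\rho\ne\{0\}$.
In this case let $\pi_0$ be the restriction to their orthogonal complement, and take
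any $S$.

There is no nonzero intertwiner between $\pi_0$ and $\sigma_S$, so the projection
$1\oplus0$ lies in $(\pi_0\oplus\sigma_S)(A)''$. By Kaplansky's density theorem there
are contractions $a_n\in A$ with $\pi_0(a_n)\to1$ and $\sigma_S(a_n)\to0$ strongly.
The representations $\sigma$ for which some subsequence of $(\sigma(a_n))$ tends
weakly to zero form an invariant $G_\delta$. This set contains $\sigma_S$, so it is
dense by Lemma~\ref{L-rep step}, and it does not contain $\pi$.
\end{proof}

The next lemma is a form of Rosenberg's theorem \cite{Ros}, and the argument is
classical.

\begin{lemma}\label{L-isolated}
For each $\rho\in\hat A_\iso$ there is a projection $p_\rho\in A$ such that
$\rho(p_\rho)$ has rank one and, for every representation $\pi$, the restriction of
$\pi$ to the closed span of the ranges of the operators in $\pi(Ap_\rho)$ is a
multiple of $\rho$ with multiplicity $\operatorname{rank}\pi(p_\rho)$.
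\end{lemma}

\begin{proof}
Let $I$ be the ideal with spectrum $\{\rho\}$ and $D$ a maximal Abelian
$^*$-subalgebra of $I$. A character $\chi$ of $D$ extends to a pure state of $I$,
which is given by a unit vector $\xi$ in the space of $\rho$. Multiplicativity forces
$\rho(d)\xi=\chi(d)\xi$ for $d\in D$, so distinct characters give orthogonal vectors.
The spectrum of $D$ is therefore countable, and by Baire's theorem it has an isolated
point. Let $p=p_\rho\in D$ be the corresponding projection. Then $pAp\subseteq I$
commutes with $D$, and so $pAp=pDp=\Cb p$. Write $pap=\varphi(a)p$.

For an orthonormal basis $(\xi_i)$ of the range of $\pi(p)$ we have
$\langle\pi(a)\xi_i,\xi_j\rangle=\varphi(a)\delta_{ij}$. Hence the $\xi_i$ generate
pairwise orthogonal copies of the GNS representation of $\varphi$. Since $\rho$ is
irreducible and is faithful on $I$, the case $\pi=\rho$ shows that this GNS
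representation is $\rho$ and that $\rho(p)$ has rank one.
\end{proof}

\begin{theorem}[{\cite[Thm.\ 2.5]{KLP}}]\label{T-rep}
Let $A$ be a nonzero separable $C^*$-algebra.
\begin{enumerate}
\item If $\hat A_\iso$ is dense in $\hat A$, then some $\cU(\cH)$-orbit is a dense
$G_\delta$ in $\Rep(A,\cH)$.
\item If $\hat A_\iso$ is not dense in $\hat A$, then $\cU(\cH)$ acts turbulently on
$\FE(A,\cH)$.
\item The action on $\Rep(A,\cH)$ is turbulent if and only if $A$ is simple and is
not isomorphic to the algebra of compact operators on a Hilbert space.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $Z$ be the set of $\pi\in\FE(A,\cH)$ for which the subspaces
$\pi(ap_\rho)\cH$, with $a\in A$ and $\rho\in\hat A_\iso$, span $\cH$ densely. This
is a $G_\delta$, since for each vector $\xi$ and each $\eps>0$ the condition that
$\xi$ be at distance less than $\eps$ from the span is open. For $\pi\in Z$ every
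$\pi(p_\rho)$ has infinite rank, so $\pi$ is equivalent to $\sigma_{\hat A_\iso}$ by
Lemma~\ref{L-isolated}. As $Z$ is invariant and contains $\sigma_{\hat A_\iso}$, it
is a single orbit, and it is dense by Lemma~\ref{L-rep step}.

(2) This follows from Lemmas~\ref{L-rep step} and~\ref{L-rep meager}.

(3) Suppose that the action is turbulent. The representations vanishing on a nonzero
proper closed ideal would form a nonempty proper closed invariant set, so $A$ is simple.
By (1), $\hat A$ is not a singleton, so $A$ is not the algebra of compact
operators. Conversely, suppose that $A$ is simple and not of this form. Then no
representation has a nonzero compact operator in its image, for otherwise $A$ would
be isomorphic to a simple $C^*$-algebra of compact operators. Hence
$\Rep(A,\cH)=\FE(A,\cH)$, and $\hat A_\iso=\emptyset$ by Lemma~\ref{L-isolated}. Now
apply (2).
\end{proof}

\section{Free actions on the hyperfinite II$_1$ factor}

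Let $G$ be a countably infinite group. We write $R$ as the infinite tensor product of
copies of $M_2$, with trace $\tau$ and norm $\|a\|_2=\tau(a^*a)^{1/2}$, and we let
$R_n$ be the product of the first $n$ copies. The group $\Aut(R)$ and the space
$\Act(G,R)$ of actions are Polish under pointwise $\|\cdot\|_2$-convergence, and the
first acts on the second by conjugation. An action $\alpha$ is {\it free} if
$\alpha_g$ is outer for all $g\ne e$, and $\Fr(G,R)$ is the set of free actions. A
{\it symmetry} is a self-adjoint unitary.

We need two standard facts. First, unital embeddings of a matrix algebra into a
II$_1$ factor are unitarily conjugate. So if $\iota$ is a unital embedding of $R$
into a factor isomorphic to $R$, then there are isomorphisms $\theta_n$ onto that
factor which agree with $\iota$ on $R_n$, and these converge pointwise to $\iota$.
In the same way every automorphism of $R$ is a pointwise limit of inner ones. Second,
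if a bounded sequence $(z_j)$ is {\it central}, meaning that $\|[z_j,a]\|_2\to0$ for
all $a\in R$, then $\tau(az_j)-\tau(a)\tau(z_j)\to0$ for all $a\in R$. Likewise, if
$R^\omega$ is the tracial ultrapower along a free ultrafilter on $\Nb$ and
$R_\omega=R'\cap R^\omega$, then $\tau(az)=\tau(a)\tau(z)$ for $a\in R$ and
$z\in R_\omega$. Automorphisms of $R$ extend to $R^\omega$ and preserve $R_\omega$.

\subsection{Outerness and central sequences}

Connes showed that outer automorphisms of $R$ move some central sequence
\cite{Connes}. The usual averaging argument gives the following version.

\begin{lemma}\label{L-outer}
An automorphism $\theta$ of $R$ is outer if and only if for every $n$ there is a
symmetry $v\in R_n'\cap R$ with $\tau(v)=0$ and $\tau(v\theta(v))<1/3$. In
particular $\Fr(G,R)$ is a $G_\delta$.
\end{lemma}

\begin{proof}
If $\theta$ is inner then $\tau(v_n\theta(v_n))\to1$ for all symmetries
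$v_n\in R_n'\cap R$. Conversely, suppose that the condition fails for some $n$. The
Pauli matrices in the copies of $M_2$ after the $n$th generate a group $P$ whose span
is weakly dense in $R_n'\cap R$. Each $u\in P$ is a scalar multiple of $1$ or of a
trace-zero symmetry, so $\tau(\theta(u)u^*)\ge1/3$. Let $y\in R$ be the unique element of
least $\|\cdot\|_2$-norm in the $\|\cdot\|_2$-closed convex hull of
$\{\theta(u)u^*:u\in P\}$. Then $\tau(y)\ge1/3$, and uniqueness gives
$\theta(u)yu^*=y$ for $u\in P$. Thus $y\neq0$ and $\theta(a)y=ya$ for
$a\in R_n'\cap R$.

Take matrix units $(e_{ij})$ for $R_n$ and indices $j,k$ with
$\theta(e_{jj})ye_{kk}\ne0$. The element $z=\sum_i\theta(e_{ij})ye_{ki}$ is nonzero
and satisfies $\theta(a)z=za$ for $a$ in $R_n$ and in $R_n'\cap R$, hence for all
$a\in R$. Since $R$ is a factor, $z$ is a multiple of a unitary, and $\theta$ is inner.
\end{proof}

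The next lemma is all that we need in place of a Rokhlin lemma. Compare Popa's local
quantization \cite[\S1.4]{Popa}.

\begin{lemma}\label{L-base}
Let $\alpha\in\Fr(G,R)$, let $L\subseteq G\setminus\{e\}$ be finite, and let
$k\in\Nb$. There is a projection $p\in R_\omega$ with $\tau(p)=2^{-k|L|}$ and
$\tau(p\alpha_h(p))\le(2/3)^k\tau(p)$ for all $h\in L$.
\end{lemma}

\begin{proof}
For a nonzero projection $p\in R_\omega$ put
$r_h(p)=\tau(p\alpha_h(p))/\tau(p)\in[0,1]$. Fix $p$, represented by a bounded
sequence $(p_n)$, and fix $g\in L$. With symmetries $v_j\in R_j'\cap R$ given by
Lemma~\ref{L-outer} for $\alpha_g$, the projections $q_j=(1+v_j)/2$ satisfy
$\tau(q_j)=1/2$ and $\tau(q_j\alpha_g(q_j))<1/3$. The sequences $(q_j)$ and
$(q_j\alpha_h(q_j))$ are central. So if $j(n)$ grows fast enough, the projection
$q=(q_{j(n)})\in R_\omega$ commutes with $p$ and $\alpha_h(p)$ and satisfies
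\[ \tau(pq)=\tau(p)/2,\qquad
\tau\big(p\alpha_h(p)\,q\alpha_h(q)\big)=\tau(p\alpha_h(p))\,\tau(q\alpha_h(q)) \]
for all $h\in L$. Then $r_h(pq)=r_h(p)r_h(q)$, and $r_g(q)\le2/3$. Start with $p=1$
and replace $p$ by $pq$ repeatedly, using each $g\in L$ exactly $k$ times.
\end{proof}

\subsection{Turbulent points}

Let $B$ be the unit ball of $R$. We identify an action $\alpha$ with the function
$(g,a,b)\mapsto\tau(\alpha_g(a)b)$ on $G\times B\times B$. This embeds $\Act(G,R)$
homeomorphically in the locally convex space $\Cb^{G\times B\times B}$, since
$\|\beta_g(a)-\alpha_g(a)\|_2^2=2\|a\|_2^2-2\operatorname{Re}\tau(\beta_g(a)\alpha_g(a)^*)$.

\begin{lemma}\label{L-act step}
If $G$ is amenable, then every free action is turbulent and has dense orbit in
$\Act(G,R)$.
\end{lemma}

\begin{proof}
Let $K\subseteq G$ and $\Omega\subseteq B$ be finite, $\beta\in\Act(G,R)$, and
$\eps>0$. We will find a $t\in(0,1]$ such that for every $\alpha\in\Fr(G,R)$ there is
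a unitary $u\in R$ with $\|u-1\|_2<\eps$ and
\begin{equation}\label{E-step}
\big|\tau\big(\alpha_g(uau^*)\,ubu^*\big)-(1-t)\tau(\alpha_g(a)b)
-t\,\tau(\beta_g(a)b)\big|<7\eps t
\end{equation}
for $g\in K$ and $a,b\in\Omega$. The first term is a coefficient of
$(\Ad u^*)\cdot\alpha$ and $\eps$ is arbitrary, so Lemma~\ref{L-criterion} will then
apply. Unitaries in $R^\omega$ lift to sequences of unitaries, so it is enough to
find $u$ in $R^\omega$.

Take a nonempty finite $F\subseteq G$ with $|gF\triangle F|\le\eps|F|$ for $g\in K$,
and put $n=|F|$. Let $L\subseteq G\setminus\{e\}$ be a nonempty finite set containing
$r^{-1}s$ for all distinct $r,s\in F\cup KF$. Choose $k$ so large that
$\delta=2^{-k|L|}$ and $\eta=(2/3)^k$ satisfy
\[ n\delta\le1,\qquad 2n\sqrt\delta<\eps,\qquad 2^{8n}\sqrt\eta\le\eps , \]
and set $t=n\delta$.

Given $\alpha$, take $p$ from Lemma~\ref{L-base} and put $q_s=\alpha_s(p)$. For
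distinct $r,s\in F\cup KF$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{E-overlap}
\tau(|q_rq_s|)\le\|q_r\|_2\,\|q_rq_s\|_2\le\delta\sqrt\eta .
\end{equation}
For $s\in F$ choose a unitary $w_s\in R$ with
$\|w_saw_s^*-\alpha_s\beta_s^{-1}(a)\|_2<\eps$ for all $a\in\Omega$, and put $w_s=1$
for $s\notin F$. Fix an ordering of $F$ and define
\[ u=\prod_{s\in F}\big(1+(w_s-1)q_s\big),\quad\text{so that}\quad
\alpha_g(u)=\prod_{s\in F}\big(1+(\alpha_g(w_s)-1)q_{gs}\big). \]
Each factor is unitary because $q_s$ commutes with $R$, and
$\|u-1\|_2\le2n\sqrt\delta<\eps$.

Fix $g\in K$ and $a,b\in\Omega$, and put
\[ c=\tau(\alpha_g(a)b),\qquad d=\tau(\beta_g(a)b),\qquad
c_s=\tau\big(\alpha_g(w_{g^{-1}s}aw_{g^{-1}s}^*)\,w_sbw_s^*\big). \]
These numbers have modulus at most $1$. Multiplying out
$T=\tau(\alpha_g(uau^*)ubu^*)$ gives $2^{4n}$ terms of the form
$\tau(x)\tau(q_{s_1}\cdots q_{s_m})$, where $x\in R$, $\|x\|\le2^{4n}$, and
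$s_i\in F\cup gF$. The term with $m=0$ is $c$. The terms in which $q_s$ occurs and no
other $q_r$ does add up to $\delta(c_s-c)$, as one sees by formally setting $q_s=1$
and $q_r=0$ for $r\ne s$. Every remaining term contains two adjacent projections with
distinct indices, so by \eqref{E-overlap} these terms contribute at most
$2^{8n}\delta\sqrt\eta\le\eps t$ in total. Thus
\[ \Big|T-c-\delta\sum_{s\in F\cup gF}(c_s-c)\Big|\le\eps t . \]
For $s\in F\cap gF$ the number $c_s$ is within $2\eps$ of
\[ \tau\big(\alpha_s\beta_{g^{-1}s}^{-1}(a)\,\alpha_s\beta_s^{-1}(b)\big)
=\tau\big(\beta_{s^{-1}g}(a)\,\beta_{s^{-1}}(b)\big)=d . \]
Consequently
\[ \Big|\sum_{s\in F\cup gF}(c_s-c)-n(d-c)\Big|
\le2\eps n+2|gF\triangle F|+2|F\setminus gF|\le5\eps n . \]
Hence $|T-c-t(d-c)|\le6\eps t$, which gives \eqref{E-step}.
\end{proof}

\subsection{Anticommutation and meager orbits}

We use two familiar actions. The Bernoulli shift $\beta$ on the tracial tensor
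product $M_2^{\otimes G}\cong R$ satisfies
\begin{equation}\label{E-bernoulli}
\|[\beta_g(a),b]\|_2\to0\quad\text{and}\quad\tau(\beta_g(a)b)\to\tau(a)\tau(b)
\qquad(g\to\infty)
\end{equation}
for all $a,b$, as one checks on finitely supported tensors. The same is true of
$\beta\otimes\beta$. The shift is free, since copies of a trace-zero symmetry placed
at distinct sites form a central sequence $(v_j)$ with $\tau(v_j\beta_g(v_j))=0$ for
$g\ne e$.

For the second action, let $Q$ be the tracial von Neumann algebra generated by the
Clifford algebra on pairwise anticommuting symmetries $c_s$, $s\in G$. Any $2n$ of
them generate a copy of $M_{2^n}$, so $Q\cong R$. Let $G$ act by
$\gamma_g(c_s)=c_{gs}$. For a nonempty finite $F\subseteq G$ the element
$c=|F|^{-1/2}\sum_{s\in F}c_s$ is a symmetry with
$\|\gamma_g(c)-c\|_2^2=|gF\triangle F|/|F|$. It anticommutes with $\gamma_g(c)$
whenever $gF\cap F=\emptyset$, and so for all but finitely many $g$.

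The embedding in the next proof is a variant of the partial tensor flip in
\cite[Lemma 5.10]{KLP}, controlled here by an almost invariant projection. Producing
such projections from almost invariant vectors is an idea of Connes and Weiss
\cite{CW}. See also \cite{KP} for asymptotic Abelianness and generic actions on $R$.

\begin{lemma}\label{L-act meager}
If $G$ is amenable, then every orbit in $\Act(G,R)$ is meager.
\end{lemma}

\begin{proof}
Fix a sequence $(g_n)$ of distinct elements of $G$. Let $D$ be the set of actions
$\alpha$ for which there is a subsequence along which
$\|[\alpha_{g_n}(a),b]\|_2\to0$ for all $a,b\in R$. Testing on a countable
$\|\cdot\|_2$-dense subset of $B$ shows that the invariant set $D$ is a $G_\delta$.
It contains the conjugates of the Bernoulli shift, so it is dense by
Lemma~\ref{L-act step}. We therefore need only consider the orbit of an
$\alpha\in D$. Replace $(g_n)$ by a subsequence which works for $\alpha$, and fix a
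trace-zero symmetry $x\in R_1$. The orbit of $\alpha$ is covered by the closed sets
\[ C_m=\big\{\alpha'\in\Act(G,R):\|[\alpha'_{g_n}(x),x]\|_2\le1/2
\text{ for all }n\ge m\big\}. \]
We show that no $C_m$ contains a nonempty open set $Y$.

By Lemma~\ref{L-act step}, $Y$ contains a conjugate $\beta$ of the Bernoulli shift.
Choose finite sets $K\subseteq G$ and $\Omega\subseteq B$ and an $\eps>0$ so that $Y$
contains every action $\beta'$ with $\|\beta'_g(a)-\beta_g(a)\|_2<\eps$ for $g\in K$
and $a\in\Omega$. By amenability we can take $c\in Q$ as above with
$\|\gamma_g(c)-c\|_2<\eps$ for $g\in K$. Let
$\tilde\beta=\gamma\otimes\beta\otimes\beta$ act on
$\tilde R=Q\vnotimes R\vnotimes R\cong R$, and define a unital embedding
$\iota:R\to\tilde R$ by
\[ \iota(a)=\frac{1+c}2\otimes a\otimes1+\frac{1-c}2\otimes1\otimes a
=1\otimes a_++c\otimes a_- , \]
where $a_\pm=(a\otimes1\pm1\otimes a)/2$. For $g\in K$ and $a\in\Omega$ we have
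\[ \|\tilde\beta_g(\iota(a))-\iota(\beta_g(a))\|_2
=\|(\gamma_g(c)-c)\otimes\beta_g(a)_-\|_2<\eps . \]
So if $\theta:R\to\tilde R$ is an isomorphism agreeing with $\iota$ on $R_j$ for a
large enough $j$, then the action $\beta'=\theta^{-1}\tilde\beta\theta$ lies in $Y$,
and $\theta(x)=\iota(x)$.

Now let $g\to\infty$ and expand $[\tilde\beta_g(\iota(x)),\iota(x)]$ into four
commutators. By \eqref{E-bernoulli} for $\beta\otimes\beta$, the three which involve
$x_+$ or $\beta_g(x)_+$ tend to zero in $\|\cdot\|_2$. Since $\gamma_g(c)$ eventually
anticommutes with $c$, the fourth is asymptotic to
$2\gamma_g(c)c\otimes\beta_g(x)_-\,x_-$. As $x_-^2=(1-x\otimes x)/2$ has trace $1/2$,
a second application of \eqref{E-bernoulli} yields
\[ \lim_{g\to\infty}\|[\beta'_g(x),x]\|_2^2
=4\lim_{g\to\infty}\tau\big((\beta\otimes\beta)_g(x_-^2)\,x_-^2\big)=1 . \]
Thus $\beta'\in Y\setminus C_m$.
\end{proof}

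\begin{theorem}[{\cite[Thm.\ 5.14]{KLP}}]\label{T-free}
For every countably infinite amenable group $G$, the group $\Aut(R)$ acts
turbulently on $\Fr(G,R)$.
\end{theorem}

\begin{proof}
The set $\Fr(G,R)$ contains the Bernoulli shift, so it is a dense $G_\delta$ in
$\Act(G,R)$ by Lemmas~\ref{L-outer} and~\ref{L-act step}. Its points are turbulent
and have dense orbits by Lemma~\ref{L-act step}, and these orbits are meager by
Lemma~\ref{L-act meager}.
\end{proof}

\end{document}
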